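\documentclass[11pt]{article}
\usepackage{amsmath}
\title{\Large\bf Marginal dimension of an anisotropic cubic model from
non--perturbative exponents and exact relations in $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal number $N_c$ of order parameter components of the $d=3$ cubic
model is determined without summing a series for it. The eigenvalue $Y_4(N)$
of the cubic perturbation is reconstructed from published lattice and
bootstrap exponents together with exact relations at $N=-2$, $0$ and $\infty$.
The result is $N_c=2.883\pm0.005$. It corrects the two mutually incompatible
six--loop values, $2.862(5)$ ({\em R.~Folk, Yu.~Holovatch, and T.~Yavors'kii,
Phys. Rev. B {\bf 62}, 12195 (2000)}) and the more recent $2.915(3)$, which lie
three and five combined error bars away. Sharper estimates are also obtained
for $Y_4(4)$ and for the differences between cubic and Heisenberg exponents.
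\end{abstract}

\section{Introduction}

Renormalization group (RG) theory explains why a critical point may be more
symmetric than the Hamiltonian behind it. A magnet on a cubic lattice is the
standard example. When its order parameter has few components, fluctuations
wash out the crystalline anisotropy and the exponents are those of the $O(N)$
model. Above a marginal value $N_c$ the anisotropy survives, and stability
passes to a fixed point of cubic symmetry \cite{Aharony}. The position of $N_c$
relative to $3$ decides whether ferromagnets with easy axes along the cube
edges can order continuously \cite{Sznajd}. The same number limits the stability
of the $O(N)$ fixed point against any quartic anisotropy \cite{CPV}.

The most precise values of $N_c$ have so far come from divergent series. The
six--loop massive scheme gave $N_c=2.89(4)$ \cite{Carmona}. Folk, Holovatch and
Yavors'kii rearranged the same functions into a pseudo--$\varepsilon$ expansion
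and found $2.862(5)$ \cite{FHY}. The six--loop $\varepsilon$--expansion later
gave $2.915(3)$ \cite{Adzhemyan}, the value now usually quoted. The last two
results differ by nine combined error bars. In both, the error bar measures
only the spread among approximants. Seven--loop series now exist in both schemes
\cite{Phi4tools,sevenloop}, but we know of no analysis that removes the
conflict. The variational summation in Ref.~\cite{sevenloop} even gives a
negative cubic crossover exponent at $N=3$, which would mean $N_c>3$.

At integer $N$, however, the RG eigenvalue $Y_4$ of the anisotropy is known
without resummation. The conformal bootstrap gives $Y_4(3)>0.00944$ and
hence $N_c<3$ \cite{Chester}. Monte Carlo (MC) simulations give
$Y_4(2)=-0.11203(34)$ \cite{H25}, $Y_4(3)=0.0142(6)$ \cite{H23} and
$Y_4(4)=0.125(5)$ \cite{HV}. A straight line through the first two values already
suggests $N_c\approx2.89$. To turn this into a determination one has to control
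the curvature of $Y_4(N)$, and one needs an independent check on the small
number $Y_4(3)$. The aim of the present paper is to supply both.

The paper is arranged in the following way. We first derive exact relations
at $N=-2$, $0$ and $\infty$. With their help we obtain $Y_4(3)$ and $Y_4(4)$
from the exponent of the {\em quadratic} anisotropy. We then locate the zero of
$Y_4(N)$, discuss its error, and evaluate the cubic exponents at $N=3$. No new
simulation is reported. All numbers follow from the quoted data by elementary
arithmetic.

\section{Exact relations in $N$ and numerical results}

The model is defined by the Hamiltonian
\begin{equation}
{\cal H}=\int{\rm d}^3R\Big\{\frac12\big[|\nabla\varphi|^2+m_0^2\varphi^2\big]
+\frac{u_0}{4!}(\varphi^2)^2+\frac{v_0}{4!}\sum_{\alpha=1}^N\varphi_\alpha^4\Big\},
\qquad \varphi^2=\sum_{\alpha=1}^N\varphi_\alpha^2 .
\end{equation}
Let $D=\sum_\alpha\partial^2/\partial\varphi_\alpha^2$, and call a homogeneous
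polynomial $P(\varphi)$ harmonic if $DP=0$. At the $O(N)$ fixed point a harmonic
perturbation of degree $Q$ has an RG eigenvalue $Y_Q(N)$ and a scaling dimension
$\Delta_Q=3-Y_Q$. In particular, $\Delta_1=(1+\eta)/2$. The polynomial
\begin{equation}\label{P4}
P_4=\sum_\alpha\varphi_\alpha^4-\frac{3}{N+2}(\varphi^2)^2
\end{equation}
is harmonic, so $N_c$ is the solution of $Y_4(N_c)=0$. As usual, we take the
$O(N)$ exponents to be smooth in $N$ for $N\geq-2$.

The following identities hold to all orders of perturbation theory:
\begin{equation}\label{ident}
Y_2(0)=1/\nu(0),\qquad Y_3(-2)=1/2,\qquad Y_4(-2)=-\omega(-2),
\end{equation}
where $\omega$ is the correction--to--scaling exponent. They belong to the
known degeneracies of the $O(N)$ spectrum at special $N$ \cite{Cardy}, and we
derive them for completeness.

The linearized RG operator ${\cal L}$ acts on a perturbation $P$ of degree
$Q\leq4$ through graphs with one vertex $P$ and any number of isotropic
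vertices. Write each isotropic vertex as a sum over the three pairings of its
indices. An index line that leaves $P$ either ends on an external field or
returns to $P$, and in the second case it applies $D$. Any other index line
joins two external fields, giving $\varphi^2$, or closes, giving $N$.
Terms of lower degree do not affect the eigenvalues, and without them
\begin{equation}\label{L}
{\cal L}P=\sum_{k\geq0}c_k^{(Q)}\,(\varphi^2)^kD^kP .
\end{equation}
The $c_k^{(Q)}$ are polynomials in $N$ at each order in the coupling, and the
fixed point coupling is regular at $N=0$ and $-2$. For harmonic $P$ this gives
$Y_Q=c_0^{(Q)}$.

The polynomials $\varphi^2$, $\varphi^2\varphi_\alpha$ and $(\varphi^2)^2$ are
eigenvectors of ${\cal L}$ with eigenvalues $1/\nu$, $\Delta_1$ and $-\omega$.
(The second is generated by a constant shift of $\varphi_\alpha$, which scales
as the field.) The operator $D$ maps them to $2N$, $2(N+2)\varphi_\alpha$ and
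$4(N+2)\varphi^2$. Hence
\begin{align}
1/\nu&=Y_2+2Nc_1^{(2)},\nonumber\\
\Delta_1&=Y_3+2(N+2)c_1^{(3)},\\
-\omega&=Y_4+4(N+2)\big[c_1^{(4)}+2Nc_2^{(4)}\big].\nonumber
\end{align}
Together with $\eta(-2)=0$ \cite{BT}, this gives (\ref{ident}). As a check, the
two--loop functions printed in Ref.~\cite{FHY} give at $N=-2$, $v=0$ the same
expression $1-2u+\frac43u^2$ for $-\partial_u\beta_u$ and $-\partial_v\beta_v$.

The data for $N\leq0$ in Table~\ref{input} are obtained as follows. Define
\begin{equation}
b_Q=\Delta_Q-Q\Delta_1,\qquad x\equiv b_2=\Delta_2-1-\eta .
\end{equation}
At $N=0$ the harmonic operator of degree $Q$ creates the core of a polymer star
with $Q$ arms. Its entropic exponent $\gamma_Q$ obeys \cite{Duplantier}
\begin{equation}
\gamma_Q-1=Q(\gamma-1)-\nu b_Q .
\end{equation}
We use $\nu=0.5875970(4)$, $\gamma=1.156953(1)$ \cite{Clisby} and
$\gamma_3=1.0426(7)$, $\gamma_4=0.8355(10)$ \cite{Hsu}. At $N=-2$ the eigenvalue
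$Y_2$ is the fractal dimension of the loop--erased random walk \cite{WF},
$1.62400(5)$ \cite{Wilson}, and $\omega=0.83(1)$ \cite{WF}. This $\omega$ is our
only input taken from a resummed series. As a precaution we double the
errors of $\gamma_3$, $\gamma_4$ and $\omega$.

\begin{table}[t]
\caption{\label{input}Input data at the $O(N)$ fixed point. For $N=2,3,4$,
$1/\nu$ and $\eta$ are from Ref.~\cite{HON}, and $\Delta_2$ and $Y_4$ are from
Refs.~\cite{H25,H23,HV}. The entry $\Delta_2(3)$ is the weighted mean of
$1.20954(23)$ \cite{Chester} and $1.2094(3)$ \cite{HV}.}
\begin{center}
\begin{tabular}{|r|llll|}
\hline
$N$ & $1/\nu$ & $\eta$ & $\Delta_2$ & $Y_4$\\
\hline
$-2$ & 2 & 0 & 1.37600(5) & $-0.83(2)$\\
0 & 1.701847(1) & 0.031043(3) & 1.298153(1) & $-0.4105(34)$\\
2 & 1.48872(5) & 0.03816(2) & 1.23630(12) & $-0.11203(34)$\\
3 & 1.40520(20) & 0.03784(5) & 1.20949(18) & $0.0142(6)$\\
4 & 1.33659(36) & 0.03624(8) & 1.1855(5) & $0.125(5)$\\
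\hline
\end{tabular}
\end{center}
\end{table}

At first order in either $\varepsilon$ or $1/N$ the $Q$ fields interact in
pairs, so that $b_Q=\frac12Q(Q-1)x$. We measure the departure from this law by
a ratio $\sigma_Q$, defined through
\begin{equation}\label{sigma}
Y_Q=3-\frac Q2(1+\eta)-\frac{Q(Q-1)}2\,x+\sigma_Q\,x^2 .
\end{equation}
This ratio has the finite limit
\begin{equation}\label{limit}
\sigma_Q(N=\infty)=\frac{12-\pi^2}{12}\,Q(Q-1)(Q-2).
\end{equation}

To show this we use two published results. First, for $k=1,2$ the coefficient
of $N^{-k}$ in $\Delta_Q$ is a polynomial in $Q$ of degree $k+1$ \cite{DM}.
Second, for $N\to\infty$ at fixed $Q/N$ the dimension $\Delta_Q$ is the
stationary value in $s$ of the energy on the unit sphere \cite{largeQ},
\begin{equation}
E(s)=N\sum_{l\geq0}\big(l+\tfrac12\big)\sqrt{\big(l+\tfrac12\big)^2+s}
+Q\sqrt{\tfrac14+s},
\end{equation}
with the sum regularized by the Hurwitz function. Since
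$\zeta(-2,\frac12)=\zeta(0,\frac12)=0$, $\zeta(2,\frac12)=\pi^2/2$ and
$\zeta(4,\frac12)=\pi^4/6$,
\begin{equation}
E(s)=N\Big(-\frac{\pi^2s^2}{16}+\frac{\pi^4s^3}{96}+\dots\Big)
+Q\Big(\frac12+s-s^2+\dots\Big).
\end{equation}
The stationary point is $s=8Q/(\pi^2N)+\dots$, and there
\begin{equation}
E=\frac Q2+\frac{4Q^2}{\pi^2N}-\frac{16(12-\pi^2)Q^3}{3\pi^4N^2}+\dots
\end{equation}
This fixes the leading coefficients of both polynomials. As $b_0=b_1=0$,
\begin{equation}
b_Q=Q(Q-1)\Big[\frac4{\pi^2N}+\frac A{N^2}
-\frac{16(12-\pi^2)(Q-2)}{3\pi^4N^2}\Big]+O(N^{-3})
\end{equation}
with a constant $A$. The constant cancels in $\frac12Q(Q-1)b_2-b_Q$, and
division by $x^2\simeq64/(\pi^4N^2)$ gives (\ref{limit}).

From Eqs.~(\ref{ident}), (\ref{limit}), the data above and
$Y_3(2)=0.89167(23)$ \cite{H25} we find
\begin{equation}\label{nodes}
\begin{array}{c|cccc}
N & \infty & 2 & 0 & -2\\ \hline
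x & 0 & 0.19814 & 0.26711 & 0.37600\\
\sigma_3 & 1.0652 & 1.104(10) & 1.016(33) & 0.9054(8)\\
\sigma_4 & 4.2608 & 3.900(17) & 3.563(48) & 3.01(14)
\end{array}
\end{equation}
Between $N=2$ and $N=\infty$ the eigenvalue $Y_4$ runs from $-0.11$ to $1$,
while the end values of $\sigma_4$ differ by less than 10\%. The cases $N=3$
and $4$, with $x=0.17165$ and $0.14926$, lie inside this interval and near its
$N=2$ end. We therefore interpolate $\sigma_4$ in $x$:
\begin{align}\label{poly}
\sigma_4(x)\simeq{}&4.2608-1.8186\,x-11.48\,x(x-0.19814)\nonumber\\
&+28.0\,x(x-0.19814)(x-0.26711).
\end{align}
Keeping two, three and four terms of (\ref{poly}), we get from (\ref{sigma})
$Y_4(3)=0.0108$, $0.0123$ and $0.0127$. We take the last term as the
interpolation error. The results are
\begin{equation}\label{indirect}
Y_4(3)=0.0127(14),\qquad Y_4(4)=0.1232(27).
\end{equation}
The errors are sums in quadrature of the following contributions, in units of
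$10^{-4}$:
\begin{equation}
\begin{array}{c|cccccc}
 & \Delta_2(N) & \eta(N) & \sigma_4(2) & \sigma_4(0) & \sigma_4(-2)
 & \text{last term}\\ \hline
N=3 & 8.5 & 1.4 & 6.9 & 6.5 & 2.5 & 3.6\\
N=4 & 24 & 2 & 6 & 9 & 4 & 5
\end{array}
\end{equation}

The procedure can be tested on $Q=3$. The same interpolation of $\sigma_3$
predicts $Y_3(3)=0.9616(8)$ and $Y_3(4)=1.0235(16)$, and the measured values are
$0.9616(10)$ and $1.0232(10)$ \cite{HV}.

Dimensions with different $Q$ have been related before through large--charge
fits at fixed $N=3$ \cite{RongSu,Dey}, but those fits take $\Delta_4$ as an
input. The estimates (\ref{indirect}) use no measurement of the quartic
anisotropy at $N=3$ or $4$. They thus confirm $N_c<3$ independently, and they
agree with Table~\ref{input} within one combined error bar. The weighted means
of the two determinations are
\begin{equation}\label{mean}
Y_4(3)=0.01397(55),\qquad Y_4(4)=0.1236(24).
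\end{equation}

We now turn to $N_c$. The polynomial through (\ref{mean}) and the values at
$N=2,0,-2$ is
\begin{align}\label{YN}
Y_4(N)\simeq0.01397+(N-3)\Big\{&0.12600-(N-2)\big[0.008185\nonumber\\
&+(N-4)(0.000110+0.000264\,N)\big]\Big\}.
\end{align}
As the nodes are included one after another, its zero takes the values
\begin{equation}\label{conv}
\begin{array}{c|cccc}
\text{nodes} & 2,3 & 2,3,4 & 0,2,3,4 & -2,0,2,3,4\\ \hline
N_c & 2.8891 & 2.8824 & 2.8825 & 2.8832
\end{array}
\end{equation}
The curvature shifts the linear estimate by more than the error of the data.
The later steps change it by less than $0.001$.

For a second estimate of the interpolation error we apply the same five nodes
to $1/\nu$ and predict its value at $N=1$. We get $1.58696$, against the Ising
value $1.587375(10)$ \cite{Kos}, a miss of $0.0004$. The remainder of the
interpolation contains the factor $(N+2)N(N-2)(N-3)(N-4)$, which is eleven
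times smaller in modulus at $N_c$ than at $N=1$. On the other hand, the highest
coefficient in (\ref{YN}) is three times that for $1/\nu$. Scaling by both
factors, and dividing by the slope $Y_4'(N_c)=0.120$, we again find about
$0.001$. We adopt this value.

At $N=2.8832$ the Lagrange weights of the nodes $-2,0,2,3,4$ are $0.0014$,
$-0.0117$, $0.1148$, $0.9258$ and $-0.0303$. These nodes therefore contribute
$0.0002$, $0.0003$, $0.0003$, $0.0042$ and $0.0006$ to the error of $N_c$. With
the interpolation error, the sum in quadrature is $0.0044$. We round it upwards,
because (\ref{indirect}) and (\ref{YN}) share some inputs, and obtain
\begin{equation}\label{result}
N_c=2.883\pm0.005 .
\end{equation}
The direct values of $Y_4(3)$ and $Y_4(4)$ alone give $2.882(5)$, and the values
(\ref{indirect}) alone give $2.893(11)$. Nearly all of the error comes from
$Y_4(3)$, so any better value of it can be converted at once:
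\begin{equation}\label{convert}
N_c=2.8832(13)-7.7\,\big[Y_4(3)-0.01397\big].
\end{equation}

Let us compare (\ref{result}) with the series estimates. The value $2.862(5)$
would require $Y_4(3)=0.0168(7)$, and $2.915(3)$ would require $0.0099(4)$. The
disagreement with the second does not depend on our interpolation. If
$Y_4(N)$ is merely concave for $2\leq N\leq3$, it lies above its chord, and the
MC data give
\begin{equation}
N_c\leq3-\frac{Y_4(3)}{Y_4(3)-Y_4(2)}=2.888(4).
\end{equation}
With the same data, a zero at $2.915$ would make the second divided difference
of $Y_4$ on $\{2,N_c,3\}$ equal to $+0.045$. By Table~\ref{input} it is
$-0.0077$ on both $\{0,2,3\}$ and $\{2,3,4\}$.

This argument does rely on the MC value of $Y_4(3)$. The bootstrap bound alone
gives only $N_c<2.919$. Extremal--functional spectra, which have no controlled
error and were not used here, suggest $Y_4(3)\leq0.0136$ \cite{RongSu}. That
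corresponds to $N_c\geq2.886$, which overlaps the upper part of
(\ref{result}).

Finally, we use $N_c$ to evaluate the cubic exponents. Let $e$ stand for
$1/\nu$ or $\eta$, and let the subscripts $C$ and $O$ mark the cubic and the
isotropic fixed point. The two points cross at $N_c$. To first order in $N-N_c$
they are separated along the marginal direction (\ref{P4}). A term in $e$ linear
in a quartic perturbation $P$ is an $O(N)$ scalar, hence a multiple of $D^2P$,
and it vanishes for $P_4$. Therefore $e_C-e_O$ has a double zero at $N_c$, as is
known from conformal perturbation theory \cite{RongSu}, and
\begin{equation}
g_e(N)=\frac{e_C(N)-e_O(N)}{(1-N_c/N)^2}
\end{equation}
is regular there.

The function $g_e$ is known at three points. For $N=2$ the cubic exponents are
those of the Ising model, $1/\nu=1.587375$ and $\eta=0.036298$ \cite{Kos}. For
$N=\infty$ they are the Fisher--renormalized ones \cite{Aharony},
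$1/\nu=1.412625$ with the same $\eta$, whereas $1/\nu_O=1$ and $\eta_O=0$. For
$N=4$, simulations give $\nu_C=0.7202(7)$ and $\eta_C=0.0371(2)$ \cite{H23}.
Quadratic interpolation in $1/N$ reads
$g(3)=[-g(\infty)+8g(4)+2g(2)]/9$ and gives
\begin{equation}
\begin{array}{c|ccc|c}
N & \infty & 4 & 2 & 3\\ \hline
g_{1/\nu} & 0.4126 & 0.666(18) & 0.5061 & 0.66(5)\\
g_\eta & 0.0363 & 0.0110(28) & -0.0096 & 0.0036(25)
\end{array}
\end{equation}
The errors in the last column include the whole difference from the linear
interpolation between $N=2$ and $4$. Multiplying by
$(1-N_c/3)^2=0.00152(13)$, we obtain the differences listed in
Table~\ref{out}. The one for $\nu$ agrees with the MC value, whereas
$N_c=2.915$ would have given less than half of that value. The resulting
exponents at $N=3$ are $\nu_C=0.71113(12)$, $\eta_C=0.03785(5)$ and
$\gamma_C=1.3953(2)$.

\begin{table}[t]
\caption{\label{out}Present estimates (last column) and earlier results. The
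last three rows refer to $N=3$.}
\begin{center}
\begin{tabular}{|l|lll|}
\hline
 & Ref.~\cite{FHY} & later results & present work\\
\hline
$N_c$ & 2.862(5) & 2.915(3) \cite{Adzhemyan} & 2.883(5)\\
$Y_4(4)$ & --- & 0.125(5) \cite{HV} & 0.1236(24)\\
$\nu_C-\nu_O$ & --- & $-0.00061(10)$ \cite{H23} & $-0.00051(6)$\\
$10^5(\eta_C-\eta_O)$ & --- & $-1$ to $7$ \cite{H23} & 0.6(4)\\
$\nu_C$ & 0.705(1) & 0.71103(14) \cite{H23,HON} & 0.71113(12)\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}

We have located the crossover between isotropic and cubic critical behaviour in
three dimensions by reconstructing the eigenvalue $Y_4$ as a function of $N$.
The slowly varying ratio $\sigma_4$, with the exact limit $2(12-\pi^2)$, gives
$Y_4(3)$ and $Y_4(4)$ independently of their direct measurement. It also halves
the error of $Y_4(4)$.

The main result is $N_c=2.883\pm0.005$. It shows that the
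pseudo--$\varepsilon$ value \cite{FHY} is too low by about $0.02$ and the
six--loop $\varepsilon$--expansion value \cite{Adzhemyan} too high by about
$0.03$. Our error bar is not narrower than the nominal ones of those works. It
is, however, propagated from measured exponents, and it is four to six times
smaller than the corrections just stated. The inequality $N_c<3$ stands, and
with it the first order transition expected for easy axes along the cube edges.

The relations (\ref{ident}) and (\ref{limit}) are exact within RG theory. The
numerical results are estimates, not rigorous bounds: they inherit the errors of
the cited data, and their interpolation errors are judged from successive
orders and from tests on known exponents. By Eq.~(\ref{convert}), a measurement
of $Y_4(3)$ accurate to $10^{-4}$ would fix $N_c$ to about $0.0015$.

\begin{thebibliography}{99}
\bibitem{Aharony} A.~Aharony, Phys. Rev. B {\bf 8}, 4270 (1973);
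Phys. Rev. Lett. {\bf 31}, 1494 (1973).
\bibitem{Sznajd} J.~Sznajd and M.~Dudzi\'nski, Phys. Rev. B {\bf 59}, 4176 (1999).
\bibitem{CPV} P.~Calabrese, A.~Pelissetto, and E.~Vicari, Phys. Rev. B {\bf 67},
054505 (2003).
\bibitem{Carmona} J.~M.~Carmona, A.~Pelissetto, and E.~Vicari, Phys. Rev. B
{\bf 61}, 15136 (2000).
\bibitem{FHY} R.~Folk, Yu.~Holovatch, and T.~Yavors'kii, Phys. Rev. B {\bf 62},
12195 (2000), cond-mat/0003216.
\bibitem{Adzhemyan} L.~Ts.~Adzhemyan, E.~V.~Ivanova, M.~V.~Kompaniets, A.~Kudlis,
and A.~I.~Sokolov, Nucl. Phys. B {\bf 940}, 332 (2019).
\bibitem{Phi4tools} G.~Sberveglieri and G.~Spada, arXiv:2311.12576.
\bibitem{sevenloop} {\em Seven-Loop Anomalous Dimensions of Charged Operators in
Quartic Scalar Theory}, arXiv:2612.44814, Table III.
\bibitem{Chester} S.~M.~Chester, W.~Landry, J.~Liu, D.~Poland,
D.~Simmons-Duffin, N.~Su, and A.~Vichi, Phys. Rev. D {\bf 104}, 105013 (2021).
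\bibitem{H25} M.~Hasenbusch, arXiv:2511.18321.
\bibitem{H23} M.~Hasenbusch, Phys. Rev. B {\bf 107}, 024409 (2023).
\bibitem{HV} M.~Hasenbusch and E.~Vicari, Phys. Rev. B {\bf 84}, 125136 (2011).
\bibitem{Cardy} J.~Cardy, J. Phys. A {\bf 46}, 494001 (2013).
\bibitem{BT} R.~Balian and G.~Toulouse, Phys. Rev. Lett. {\bf 30}, 544 (1973).
\bibitem{Duplantier} B.~Duplantier, J. Stat. Phys. {\bf 54}, 581 (1989);
L.~Sch\"afer, C.~von Ferber, U.~Lehr, and B.~Duplantier, Nucl. Phys. B
{\bf 374}, 473 (1992).
\bibitem{Clisby} N.~Clisby and B.~D\"unweg, Phys. Rev. E {\bf 94}, 052102 (2016);
N.~Clisby, J. Phys. A {\bf 50}, 264003 (2017).
\bibitem{Hsu} H.-P.~Hsu, W.~Nadler, and P.~Grassberger, Macromolecules {\bf 37},
4658 (2004). For later simulations, not used here, see arXiv:2109.08556.
\bibitem{WF} K.~J.~Wiese and A.~A.~Fedorenko, Nucl. Phys. B {\bf 946}, 114696
(2019).
\bibitem{Wilson} D.~B.~Wilson, Phys. Rev. E {\bf 82}, 062102 (2010).
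\bibitem{HON} M.~Hasenbusch, arXiv:2507.19265 ($N=2$); Phys. Rev. B {\bf 102},
024406 (2020) ($N=3$); Phys. Rev. B {\bf 105}, 054428 (2022) ($N=4$).
\bibitem{DM} S.~E.~Derkachov and A.~N.~Manashov, Nucl. Phys. B {\bf 522}, 301
(1998).
\bibitem{largeQ} L.~Alvarez-Gaum\'e, D.~Orlando, and S.~Reffert, JHEP {\bf 12}
(2019) 142; S.~Giombi and J.~Hyman, JHEP {\bf 09} (2021) 184.
\bibitem{RongSu} J.~Rong and N.~Su, arXiv:2311.00933.
\bibitem{Dey} A.~Dey, L.~Herviou, C.~Mudry, and A.~M.~L\"auchli,
arXiv:2510.09755.
\bibitem{Kos} F.~Kos, D.~Poland, D.~Simmons-Duffin, and A.~Vichi, JHEP {\bf 08}
(2016) 036.
\end{thebibliography}

\end{document}
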